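# The remainder term in the sphere packing bound with feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** For fixed-length feedback codes on a discrete memoryless channel, Nakiboğlu proved the sphere packing bound with prefactor $\exp(-O(n^{2/3}\log n))$. We prove it with a polynomial prefactor at all but finitely many rates, and with prefactor $\exp(-O(\sqrt n))$ at all rates. The exceptions are real, and the power $1/2$ is optimal. For every $m\ge2$ there are a channel and a rate at which the best feedback codes have prefactor $\exp(-\Theta(n^{(m-1)/(2m-1)}))$. In particular, feedback can reduce the error probability by a stretched-exponential factor above the critical rate.

## 1. Introduction

Let $W$ be a discrete memoryless channel (DMC) with finite alphabets $\mathcal X,\mathcal Y$. Zero entries are allowed. Logarithms are natural.

A *strategy* $f$ of length $n$ chooses inputs $x_t=f_t(y^{t-1})$ and induces the law $W_f(y^n)=\prod_tW(y_t|x_t)$. A feedback code consists of a strategy for each message and a decoder. Let $P_e(n,R)$ be the least average error probability of a length-$n$ feedback code with $\lceil e^{nR}\rceil$ messages. Put

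$$E_0(\rho,P)=-\log\sum_y\Big(\sum_xP(x)W(y|x)^{\frac1{1+\rho}}\Big)^{1+\rho},\qquad E_0(\rho)=\max_PE_0(\rho,P),$$

$$E_{sp}(R)=\sup_{\rho>0}\,[E_0(\rho)-\rho R].$$

The Rényi capacity of order $\alpha=1/(1+\rho)$ is $C_\alpha=E_0(\rho)/\rho$. It extends to a continuous nondecreasing function on $[0,1]$, and $C_1=C$ is the capacity. We assume $C_0<R<C$ throughout. On this interval $E_{sp}$ is finite, positive and convex, hence locally Lipschitz. These facts are in [1, §§I–II].

We study the remainder

$$r_n(R)=-\log P_e(n,R)-nE_{sp}(R).$$

### Previous results

- Nakiboğlu [1, Thm. 1], completing a sketch of Augustin [3, §41], proved $r_n(R)\le O(n^{2/3}\log n)$, uniformly on compact sets of rates. Other proofs that $r_n(R)\le o(n)$ are in [2]. To my knowledge, [1] is the best bound for general DMCs.
- For Gallager-symmetric channels, Altuğ and Wagner [5] proved a polynomial prefactor. They showed that above the critical rate its order is unaffected by feedback.
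- Without feedback, every DMC satisfies the sphere packing bound with a polynomial prefactor (Haroutunian [4]; see also [2]).
- Above the critical rate, codes without feedback achieve error probability $O(n^{-1/2})e^{-nE_{sp}(R)}$ [6, Cor. 1]. Thus $r_n(R)\ge\frac12\log n-O(1)$ there.

### New results

The remainder is governed by the order of vanishing of the gap

$$\Gamma(\rho)=E_{sp}(R)+\rho R-E_0(\rho)\ge0.$$

**Theorem 1 (converse).** Let $W$ be any DMC with $C_0<C$.

(a) For every compact $\mathcal R\subset(C_0,C)$ there are $K,n_0$ such that $r_n(R)\le K\sqrt n$ for all $R\in\mathcal R$ and $n\ge n_0$.

(b) Suppose $\Gamma$ has a unique zero $\rho^*$, and $\Gamma(\rho)\ge c|\rho-\rho^*|^p$ near $\rho^*$ for some $c>0$ and $p\ge2$. Then, for some $K$ and all large $n$,

$$r_n(R)\le\begin{cases}K\log n,&p=2,\\ K\,n^{\frac{p-2}{2p-2}},&p>2.\end{cases}$$

(c) The hypothesis of (b) holds with $p=2$ at all but finitely many $R\in(C_0,C)$. At each such rate, $P_e(n,R)\ge n^{-K}e^{-nE_{sp}(R)}$ for large $n$, with $K=K(W,R)$.

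**Theorem 2 (matching codes).** Suppose $\rho^*\in(0,1)$, $p>2$, and $\Gamma(\rho)=O(|\rho-\rho^*|^p)$ as $\rho\to\rho^*$ from at least one side. Then $r_n(R)\ge c\,n^{\frac{p-2}{2p-2}}$ for some $c>0$ and all large $n$.

**Theorem 3 (examples).** For every integer $m\ge2$ there are a DMC and a rate $R$, strictly between the critical rate and capacity, such that

$$r_n(R)=\Theta\big(n^{\frac{m-1}{2m-1}}\big).$$

By Theorem 1(c) and [6], every DMC has $r_n(R)=\Theta(\log n)$ at all but finitely many rates between the critical rate and capacity. By Theorem 3, the exceptional set in Theorem 1(c) cannot be removed, and $\sqrt n$ in Theorem 1(a) cannot be replaced by a smaller power of $n$.

### Method and credit

The converse uses the usual reduction to hypothesis testing [8, 9]. It also uses Augustin's subblocks, with a tilting order that depends on the past [1, 3].

The main new step is Proposition 7. It says that a subblock costs only a constant, even after we charge a quadratic penalty for the movement of the log-likelihood ratio. Its auxiliary output law is a penalized form of Shtarkov's normalized maximum likelihood [10]. We join the subblocks with a potential function, in the spirit of Blackwell's approachability argument [11].

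The codes in Theorem 2 treat each message's score as a controlled random walk. Wagner, Shende and Altuğ [7] used this idea to improve second-order rates at fixed error probability. They control the variance of the walk, whereas we control Gallager's parameter $\rho$.

## 2. Preliminaries

In Sections 2–4, $R$ lies in a fixed compact set $\mathcal R\subset(C_0,C)$, and $E=E_{sp}(R)$. Unless stated otherwise, $c$ and $K$ denote positive constants that depend only on $W$ and $\mathcal R$. They may change from line to line.

For each $\alpha\in(0,1)$ there is a distribution $q$ on $\mathcal Y$, the Rényi center [1, Lemma 2], such that

$$\sum_yW(y|x)^\alpha q(y)^{1-\alpha}\ge e^{-(1-\alpha)C_\alpha}\quad\text{for all }x.\tag{1}$$

Define

$$g(\alpha)=\alpha E+(1-\alpha)(R-C_\alpha),$$

$$g_P(\alpha)=\alpha E+(1-\alpha)R+\alpha\log\sum_y\Big(\sum_xP(x)W(y|x)^\alpha\Big)^{1/\alpha}.$$

With $\alpha=1/(1+\rho)$ we have $g_P(\alpha)\ge g(\alpha)=\alpha\Gamma(\rho)\ge0$. The function $g$ is continuous on $[0,1]$ and positive at both endpoints. Since $\inf\Gamma=0$, it has a zero in $(0,1)$.

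Fix $\alpha_0\in(0,1/4)$ so small that, for all $R\in\mathcal R$,

$$R-C_{\alpha_0}\ge c,\qquad(1-\alpha_0)E-\alpha_0\log|\mathcal Y|\ge c.\tag{2}$$

**Lemma 4.** For all $P$, all $\alpha\in[\alpha_0,1-\alpha_0]$ and all $|\eta|\le\alpha_0/2$,
$$g_P(\alpha+\eta)\le2g_P(\alpha)+K\eta^2.$$

*Proof.* Let $v_y(\beta)=\sum_xP(x)W(y|x)^\beta$ for $\beta\in[\alpha_0/2,1]$. Either $v_y\equiv0$, or $0<v_y\le1$ and $|v_y'|,|v_y''|\le Kv_y$. So the first two derivatives of $v_y^{1/\beta}$ are bounded by $Kv_y^{1/\beta}(1+|\log v_y|)^2\le K$.

Also $\sum_yv_y\ge1$, so $\sum_yv_y^{1/\beta}\ge c$. Hence $|g_P''|\le K$ uniformly in $P$, and
$$g_P(\alpha+\eta)+g_P(\alpha-\eta)\le2g_P(\alpha)+K\eta^2.$$
Now use $g_P(\alpha-\eta)\ge0$. ∎

For $a,b\ge0$ write $h(a,b)=(\sqrt a-\sqrt b)^2$. We use the elementary inequalities

$$h(a,b)\le|a-b|,\qquad h(a,b)\le2h(a,d)+2h(d,b),\qquad h(a,b)\le a\log\frac ab-a+b.\tag{3}$$

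**Lemma 5.** Let $N_y$ be the number of occurrences of $y$ in a word $y^\ell$. There is a constant $K_0\ge0$, depending only on $|\mathcal Y|$, such that for all $\ell$ and all numbers $\mu_y\ge0$,

$$\sum_{y^\ell}\ \prod_{y\in\mathcal Y}(N_y/\ell)^{N_y}\,e^{-h(N_y,\mu_y)/4}\le e^{K_0}.$$

*Proof.* Stirling's formula gives
$$\frac{\ell!}{\prod_yN_y!}\prod_y(N_y/\ell)^{N_y}\le K\sqrt\ell\prod_y(1+N_y)^{-1/2}.$$
A largest count is at least $\ell/|\mathcal Y|$, so its factor cancels $\sqrt\ell$. That count is determined by the others. It therefore suffices to bound $\sum_{k\ge0}(1+k)^{-1/2}e^{-h(k,\mu)/4}$ uniformly in $\mu$.

Group the terms by $i=\lfloor\sqrt k\rfloor$. Group $i$ contributes at most $3\exp(-\operatorname{dist}(\sqrt\mu,[i,i+1])^2/4)$. The sum over $i$ is bounded uniformly in $\mu$. ∎

**Lemma 6.** Let $I_1,\dots,I_\ell$ be $\{0,1\}$-valued random variables adapted to a filtration $(\mathcal F_t)$. Put $v_t=\mathbb E[I_t\mid\mathcal F_{t-1}]$, $N=\sum_tI_t$ and $\Lambda=\sum_tv_t$. For every constant $\mu\ge0$,
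$$\mathbb E\,h(\Lambda,\mu)\le100\,\mathbb E\,h(N,\mu)+K,$$
where $K$ is an absolute constant.

*Proof.* Let $N_t,\Lambda_t$ be the partial sums. Put $\sigma(v)=\sqrt{1+\mu+v}$ and $M_t=(N_t-\Lambda_t)^2/\sigma(\Lambda_t)^2$. Since $\Lambda_t$ is predictable and nondecreasing,
$$\mathbb E[M_t\mid\mathcal F_{t-1}]\le M_{t-1}+\frac{v_t}{1+\mu+\Lambda_t}.$$
Put $\bar h=\mathbb E\,h(\Lambda,\mu)$. Sum over $t$, then use $\Lambda\le2\mu+2h(\Lambda,\mu)$ and Jensen's inequality:
$$\mathbb EM_\ell\le\mathbb E\log\Big(1+\frac\Lambda{1+\mu}\Big)\le\log(3+2\bar h).$$

For $v\ge0$ we have
$$(\sigma(v)-\sigma(\mu))^2\le h(v,\mu)\le1+25(\sigma(v)-\sigma(\mu))^2.$$
The second inequality is trivial when $\sqrt v+\sqrt\mu\le1$. Otherwise it follows from $\sigma(v)+\sigma(\mu)\le5(\sqrt v+\sqrt\mu)$.

Finally, $(\sigma(N)-\sigma(\Lambda))^2\le M_\ell$. Together these bounds give
$$\bar h\le1+50\,\mathbb E\,h(N,\mu)+50\log(3+2\bar h).$$
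The last term is at most $\bar h/2+K$. ∎

## 3. One subblock

**Proposition 7.** There are $\kappa\in(0,1]$ and $K_1\ge0$, depending only on $W$ and $\mathcal R$, with the following property. For every $\alpha\in[0,1]$ and $\ell\ge1$ there is a distribution $Q_{\alpha,\ell}$ on $\mathcal Y^\ell$ such that, for every strategy $f$ of length $\ell$, some function $b$ with $0\le b\le e^{\ell R}Q_{\alpha,\ell}$ satisfies

$$\sum_{y^\ell:\ ab>0}a^\alpha b^{1-\alpha}e^{-\kappa\Delta^2/\ell}\ \ge\ e^{\kappa\ell g(\alpha)-K_1}.\tag{4}$$

Here $a=e^{\ell E}W_f$ and $\Delta=\log(a/b)$.

The distribution $Q_{\alpha,\ell}$ does not depend on $f$, although $b$ may.

*Proof.* We construct $Q=Q_{\alpha,\ell}$, the function $b$, a law $V$ supported on $\{ab>0\}$, and a random variable $G\ge\ell g(\alpha)$ such that

$$\mathbb E\log\frac{a^\alpha b^{1-\alpha}}V\ge c\,\mathbb EG-K,\tag{5}$$

$$\mathbb E\Delta^2\le K\ell(1+\mathbb EG).\tag{6}$$

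All expectations are under $V$. By Jensen's inequality, the logarithm of the left side of (4) is then at least $c\,\mathbb EG-K-\kappa K(1+\mathbb EG)$. This gives (4) for small $\kappa$.

### Orders near 0 or 1

In these two cases take $b=e^{\ell R}Q$ and $G=\ell\max g$.

If $\alpha>1-\alpha_0$, let $Q$ be uniform and $V=W_f$. By (2), the left side of (5) is at least $\ell(\alpha E-(1-\alpha)\log|\mathcal Y|)\ge c\ell$.

If $\alpha<\alpha_0$, let $q$ be the center of order $\alpha_0$ and $Q=q^{\otimes\ell}$. Let $V=\widetilde W_f$, where $\widetilde W(y|x)\propto W(y|x)^{\alpha_0}q(y)^{1-\alpha_0}$. Write $D$ for relative entropy. Substitution and (1) give, for each $x$,
$$\tfrac{\alpha_0}{1-\alpha_0}D(\widetilde W_x\|W_x)+D(\widetilde W_x\|q)\le C_{\alpha_0}.$$
The inequality remains true when the coefficient is lowered to $\alpha/(1-\alpha)$. So the left side of (5) is at least $\ell[\alpha E+(1-\alpha)(R-C_{\alpha_0})]\ge c\ell$.

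In both cases $|\Delta|\le K\ell$ on the support of $V$, which gives (6).

### Orders in $[\alpha_0,1-\alpha_0]$

**Step 1: the law $V$.** Let $q$ be the center of order $\alpha$, and put $w(x,y)=e^{(1-\alpha)C_\alpha}W(y|x)^\alpha$. The center may have zero or very small entries, so we let those entries grow during the block. For a constant $\varepsilon\in(0,\alpha_0/4]$ to be fixed in Step 3, define

$$u_t(y)=\frac1\ell\sum_{i\le t}w(x_i,y),\qquad q_t(y)=\max\{q(y),\,(\varepsilon u_t(y))^{1/\alpha}\},$$

$$z_t=\sum_yw(x_t,y)q_t(y)^{1-\alpha},\qquad V_t(y)=\frac{w(x_t,y)q_t(y)^{1-\alpha}}{z_t}.$$

These quantities are functions of $y^{t-1}$. The vectors $q_t$ are not normalized, and they are nondecreasing in $t$. We have $q_t\le K$, and $1\le z_t\le K$ by (1). Let $V(y^\ell)=\prod_tV_t(y_t)$.

Let $N_y$ be the output counts, and put

$$\mu_y=\ell q(y),\qquad\bar\mu_y=\ell q_\ell(y),\qquad\Lambda_y=\sum_tV_t(y),\qquad\Lambda'_y=\sum_tz_tV_t(y).$$

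We use four nonnegative random variables:

$$S=\sum_t(z_t-1),\qquad H=\sum_yh(N_y,\mu_y),\qquad T=\sum_yh(\Lambda_y',\mu_y),\qquad A=\sum_y(\bar\mu_y-\mu_y).$$

Set $G=\ell g(\alpha)+S+H+T$. Then $G\le K\ell$. Until $\varepsilon$ is fixed, no constant depends on it.

**Step 2: $Q$ and $b$.** Let $Q(y^\ell)$ be proportional to $e^{-H/4}\prod_y(N_y/\ell)^{N_y}$. This does not depend on $f$.

We have $q_t\le q_\ell$ and $\sum_y(\bar\mu_y-N_y)=A$. So on the support of $V$, (3) gives

$$\log\frac{\prod_y(N_y/\ell)^{N_y}}{\prod_tq_t(y_t)}\ge\sum_yN_y\log\frac{N_y}{\bar\mu_y}\ge\sum_yh(N_y,\bar\mu_y)-A\ge\frac H2-2A.$$

Put $L=H/4-2A-K_0$. Define $b=e^{\ell R+L}\prod_tq_t(y_t)$ on the support of $V$, and $b=0$ elsewhere. Lemma 5 shows that $b\le e^{\ell R}Q$. Direct substitution gives

$$\log\frac{a^\alpha b^{1-\alpha}}V=\ell g(\alpha)+\sum_t\log z_t+(1-\alpha)L\ \ge\ \ell g(\alpha)+c(S+H)-2A-K.\tag{7}$$

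**Step 3: proof of (5).** We have $\Lambda'_y\ge\Lambda_y$ and $\sum_y(\Lambda_y'-\Lambda_y)=S$. Hence (3) and Lemma 6 give

$$\mathbb ET\le200\,\mathbb EH+2\,\mathbb ES+K.\tag{8}$$

Write $u=u_\ell$, and call $y$ *raised* if $\bar\mu_y>\mu_y$. For a raised $y$ we have $\bar\mu_y=\ell(\varepsilon u(y))^{1/\alpha}$ and

$$\Lambda_y'\ge\ell\sum_t\big(u_t(y)-u_{t-1}(y)\big)(\varepsilon u_t(y))^{\frac1\alpha-1}\ge\ell\int_0^{u(y)}(\varepsilon v)^{\frac1\alpha-1}dv=\frac\alpha\varepsilon\,\bar\mu_y.$$

In particular $\Lambda'_y\ge4\mu_y$, so $h(\Lambda_y',\mu_y)\ge\Lambda'_y/4$. Therefore

$$\bar\mu_y\le\frac{4\varepsilon}{\alpha_0}h(\Lambda_y',\mu_y)\quad\text{for raised }y,\qquad\text{and hence}\qquad A\le\frac{4\varepsilon}{\alpha_0}T.\tag{9}$$

By (7) and (8), the left side of (5) is at least $c\,\mathbb EG-2\,\mathbb EA-K$, with $c$ independent of $\varepsilon$. By (9), fixing $\varepsilon$ small enough gives (5).

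**Step 4: $G$ controls the input type.** Let $\hat P$ be the empirical distribution of $x_1,\dots,x_\ell$. We claim that, on every path,

$$\ell g_{\hat P}(\alpha)\le KG.\tag{10}$$

By the definitions and $\log v\le v-1$,

$$g_{\hat P}(\alpha)-g(\alpha)=\alpha\log\sum_yu(y)^{1/\alpha}\le\Big(\sum_yu(y)q(y)^{1-\alpha}-1\Big)+\sum_yB_y,$$

where $B_y=\alpha u(y)^{1/\alpha}+(1-\alpha)q(y)-u(y)q(y)^{1-\alpha}$. The term in parentheses is at most $S/\ell$, because $q\le q_t$.

If $y$ is raised, then (9) gives
$$\ell B_y\le(\varepsilon^{-1/\alpha}+1)\bar\mu_y\le Kh(\Lambda_y',\mu_y).$$

If $y$ is not raised, then $q_t(y)=q(y)$ for all $t$, and $u(y)=v\,q(y)^\alpha$ for some $v\in[0,1/\varepsilon]$. Hence $\Lambda'_y=v\mu_y$, and
$$\ell B_y=\mu_y(\alpha v^{1/\alpha}+1-\alpha-v)\le K\mu_y(\sqrt v-1)^2=Kh(\Lambda_y',\mu_y).$$
The inequality holds uniformly in $\alpha$, because the function in parentheses is bounded and has a double zero at $v=1$, with bounded second derivative nearby. Summing over $y$ proves (10).

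**Step 5: proof of (6).** We have $\Delta=\sum_t\xi_t-L$, where
$$\xi_t=\log\frac{e^EW(y_t|x_t)}{e^Rq_t(y_t)}.$$
By (9), $|L|\le K(1+G)$. Since $G\le K\ell$, this gives $L^2\le K\ell(1+G)$.

Let $d_t=\mathbb E[\xi_t\mid y^{t-1}]$. We have $V_t(y)\le Kq_t(y)^{1-\alpha}$, and $v^{1-\alpha}\log^2v$ is uniformly bounded for $0<v\le K$. So $\mathbb E[\xi_t^2\mid y^{t-1}]\le K$, and
$$\mathbb E\Big(\sum_t(\xi_t-d_t)\Big)^2\le K\ell.$$

It remains to bound $\sum_td_t$. Let $\beta=\alpha+\eta$ with $|\eta|\le\alpha_0/2$. Since $e^{g(\alpha)}z_t\ge1$, Jensen's inequality gives

$$e^{\eta d_t}\le e^{g(\alpha)}z_t\,\mathbb E[e^{\eta\xi_t}\mid y^{t-1}]=e^{\beta E+(1-\beta)R}\sum_yW(y|x_t)^\beta q_t(y)^{1-\beta}.$$

Fix a path, bound $q_t$ by $q_\ell$, and average over $t$. Convexity of the exponential and Hölder's inequality give

$$\exp\Big(\frac\eta\ell\sum_td_t\Big)\le e^{g_{\hat P}(\beta)}\Big(\sum_yq_\ell(y)\Big)^{1-\beta}\le e^{g_{\hat P}(\beta)+A/\ell}.$$

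Lemma 4, (9) and (10) now show that $\eta\sum_td_t\le K(G+\ell\eta^2)$ for all $|\eta|\le\alpha_0/2$. Take $\eta=\pm c\sqrt{(1+G)/\ell}$, which is admissible because $G\le K\ell$. Then
$$\Big(\sum_td_t\Big)^2\le K\ell(1+G).$$
The three bounds together prove (6). ∎

## 4. Proof of Theorem 1

For a distribution $Q$ on $\mathcal Y^n$ and $s\in\mathbb R$, define

$$\Phi(s,Q)=\min_f\sum_{y^n}\min\{e^{s+nE}W_f(y^n),\ e^{nR}Q(y^n)\}.$$

For $n=0$ this equals $\min\{e^s,1\}$.

Consider a code with $M$ messages and average error probability $P_e$. For each message, bound the inner minimum by its second entry on that message's decoding set, and by its first entry elsewhere. Averaging over messages gives

$$\Phi(s,Q)\le e^{s+nE}P_e+e^{nR}/M.\tag{11}$$

Fix $\alpha^*\in(0,1)$, put $K_2=K_1+5$, and define
$$\phi_\lambda(s)=\min_{\alpha\in[0,1]}\big[\alpha s+\lambda(\alpha-\alpha^*)^2\big].$$

**Proposition 8.** Let $\ell_1,\dots,\ell_k$ be positive integers with sum $n$. Let $\lambda_0,\dots,\lambda_k>0$ satisfy, for $1\le j\le k$ and all $\alpha\in[0,1]$,

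$$\ell_j\le\frac{\kappa\lambda_{j-1}}3,\qquad\lambda_{j-1}\le\lambda_j\le2\lambda_{j-1},\qquad(\lambda_j-\lambda_{j-1})(\alpha-\alpha^*)^2\le1+\kappa\ell_jg(\alpha).\tag{12}$$

Then for every closed interval $I$ of length $\sqrt{\lambda_k}$ there is a distribution $Q$ on $\mathcal Y^n$ such that
$$\log\Phi(s,Q)\ge\phi_{\lambda_k}(s)-\lambda_0-K_2k\quad\text{for all }s\in I.$$

*Proof.* We use induction on $k$, placing each new subblock first in time. The case $k=0$ holds because $\phi_{\lambda_0}(s)\le\min\{0,s\}+\lambda_0$.

For $k\ge1$, write $\lambda=\lambda_{k-1}$, $\ell=\ell_k$ and $\chi=\lambda_0+K_2(k-1)$. Let $\hat s$ be the midpoint of $I$.

For $i\in\mathbb Z$, let $Q_i$ be the distribution on $\mathcal Y^{n-\ell}$ given by the induction hypothesis for the interval $\hat s+\sqrt\lambda\,[i-\frac12,i+\frac12]$. Put $\bar Q=\frac13\sum_i2^{-|i|}Q_i$. If $s'$ lies in interval $i$, then $|i|\le1+(s'-\hat s)^2/\lambda$. So for every real $s'$,

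$$\log\Phi(s',\bar Q)\ge\phi_\lambda(s')-\frac{(s'-\hat s)^2}\lambda-2-\chi.\tag{13}$$

Let $\alpha$ attain the minimum defining $\phi_\lambda(\hat s)$. By strong convexity, the value of that objective at any $\beta\in[0,1]$ exceeds the minimum by at least $\lambda(\beta-\alpha)^2$. Add $\beta(s'-\hat s)$ and minimize over $\beta$ to obtain

$$\phi_\lambda(s')\ge\alpha s'+\lambda(\alpha-\alpha^*)^2-\frac{(s'-\hat s)^2}{4\lambda}.\tag{14}$$

For $s\in I$ and any real $\Delta$, we have $(s+\Delta-\hat s)^2\le2\Delta^2+\lambda$. Since $3/\lambda\le\kappa/\ell$, (13) and (14) give

$$\log\Phi(s+\Delta,\bar Q)\ge\alpha(s+\Delta)+\lambda(\alpha-\alpha^*)^2-\frac{\kappa\Delta^2}\ell-4-\chi.\tag{15}$$

Take $Q=Q_{\alpha,\ell}\otimes\bar Q$. This depends on $I$, but not on $s$ or on the strategy.

Given a strategy $f$ of length $n$, apply Proposition 7 to its first $\ell$ steps. After each prefix $y^\ell$, the rest of $f$ is a strategy of length $n-\ell$. Therefore, by (15) and (4),

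$$\begin{aligned}\sum_{y^n}\min\{e^{s+nE}W_f,\ e^{nR}Q\}&\ge\sum_{y^\ell:\ ab>0}b\;\Phi(s+\Delta,\bar Q)\\&\ge\exp\big(\alpha s+\lambda(\alpha-\alpha^*)^2+\kappa\ell g(\alpha)-K_1-4-\chi\big).\end{aligned}$$

By (12), the last exponent is at least $\alpha s+\lambda_k(\alpha-\alpha^*)^2-K_2-\chi$. This is at least $\phi_{\lambda_k}(s)-\lambda_0-K_2k$. ∎

**Proof of (a).** Enlarge $\mathcal R$ to a compact interval $\mathcal R'\subset(C_0,C)$ that contains it in its interior, and use the constants for $\mathcal R'$.

Take all $\lambda_j=\sqrt n$. For large $n$, split $n$ into $k=O(\sqrt n)$ subblocks of length at most $\kappa\sqrt n/3$. Then (12) holds, and $\phi_{\lambda_k}(0)=0$. Apply Proposition 8 and (11) with $s=0$ and rate parameter $R'\in\mathcal R'$ to a code with $\lceil e^{nR}\rceil$ messages:

$$e^{-K_3\sqrt n}\le e^{nE_{sp}(R')}P_e(n,R)+e^{n(R'-R)}.$$

Here $K_3$ is independent of $R$ and $R'$. Choose $R'=R-(K_3+1)/\sqrt n$. Then
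$$P_e(n,R)\ge\tfrac12e^{-nE_{sp}(R')-K_3\sqrt n}.$$
Since $E_{sp}$ is Lipschitz on $\mathcal R'$, (a) follows.

**Proof of (b).** Constants may now depend on $R$ and $p$. Put $\alpha^*=1/(1+\rho^*)$. By the hypothesis and compactness, $g(\alpha)\ge c_0|\alpha-\alpha^*|^p$ on $[0,1]$ for some $c_0>0$. Let $\gamma=\min\{1,\kappa^2c_0/6\}$ and define

$$\lambda_0=3/\kappa,\qquad\ell_j=\lfloor\kappa\lambda_{j-1}/3\rfloor,\qquad\lambda_j=\lambda_{j-1}+\gamma\lambda_{j-1}^{2/p}.$$

The first two conditions in (12) are clear. For the third, use $\ell_j\ge\kappa\lambda_{j-1}/6$ and $v^{2/p}\le1+v$:
$$\gamma\lambda_{j-1}^{2/p}(\alpha-\alpha^*)^2\le1+\gamma\lambda_{j-1}|\alpha-\alpha^*|^p\le1+\kappa\ell_jg(\alpha).$$

Let $k$ be the least index with $\ell_1+\dots+\ell_k\ge n$. Shorten $\ell_k$ so that the sum equals $n$, and reset $\lambda_k=\lambda_{k-1}$. Then (12) still holds.

If $p=2$, the sequence $\lambda_j$ grows geometrically, so $k=\Theta(\log n)$. If $p>2$, the increments of $\lambda_j^{1-2/p}$ in the recursion lie between two positive constants. Hence $\lambda_j=\Theta(j^{p/(p-2)})$ and $k=\Theta(n^{(p-2)/(2p-2)})$. In both cases $\lambda_k/k\to\infty$.

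Take $s=2(\lambda_0+K_2k+1)/\alpha^*=O(k)$. For large $n$,
$$\phi_{\lambda_k}(s)\ge\alpha^*s-\frac{s^2}{4\lambda_k}\ge\frac{\alpha^*s}2.$$
Proposition 8 gives a distribution $Q$ with $\Phi(s,Q)\ge e>2$. By (11), $P_e(n,R)\ge e^{-nE-s}$, which proves (b).

**Proof of (c).** The ordered field of real numbers with exponentiation is o-minimal [12]. A function of one variable that is definable in an o-minimal expansion of the real field is $C^2$ outside a finite set [13, §4]. The function $E_{sp}$ is built from finitely many real parameters by field operations, $\exp$, $\log$, and suprema over definable sets, so it is definable. It is therefore $C^2$ on $(C_0,C)$ outside a finite set.

Let $R$ lie outside that set, and put $\rho^*=-E_{sp}'(R)$. For all $\rho>0$ and all sufficiently small $|\eta|$,
$$E_0(\rho)-\rho(R+\eta)\le E_{sp}(R+\eta)\le E-\rho^*\eta+K\eta^2.$$
Thus $\Gamma(\rho)\ge(\rho^*-\rho)\eta-K\eta^2$.

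This shows that $\Gamma(\rho)>0$ for $\rho\ne\rho^*$. Since $\Gamma$ has a zero (Section 2), that zero is $\rho^*$. For $\rho$ near $\rho^*$, the choice $\eta=(\rho^*-\rho)/(2K)$ gives $\Gamma(\rho)\ge(\rho-\rho^*)^2/(4K)$. ∎

*Remark.* For list decoding with list size $L$, the last term of (11) becomes $e^{nR}L/M$. So Theorem 1 also holds for list codes with $M/L\ge e^{nR}$.

## 5. Proof of Theorem 2

Write $E=E_{sp}(R)$.

**Score increments.** For $\rho\in(0,1)$ and an input distribution $P$, define

$$\zeta_{\rho,P}(x,y)=\log\frac{W(y|x)^{1/(1+\rho)}}{\sum_{x'}P(x')W(y|x')^{1/(1+\rho)}}-R$$

when $P(x)W(y|x)>0$, and $\zeta_{\rho,P}(x,y)=-\infty$ otherwise. Direct calculation gives

$$\sum_xP(x)e^{\zeta_{\rho,P}(x,y)}\le e^{-R}\ \text{ for every }y,\qquad\mathbb E_{P\times W}\,e^{-\rho\zeta_{\rho,P}}=e^{\rho R-E_0(\rho,P)}.\tag{16}$$

Let $J_{\rho,P}$ be the law on $\{P(x)W(y|x)>0\}$ proportional to $P(x)W(y|x)e^{-\rho\zeta_{\rho,P}(x,y)}$. Differentiating the definition of $E_0(\rho,P)$ gives

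$$\mathbb E_{J_{\rho,P}}\,\zeta_{\rho,P}=\partial_\rho E_0(\rho,P)-R.\tag{17}$$

For each $\rho$ fix a maximizer $P_\rho$ of $E_0(\rho,\cdot)$, and write $\zeta_\rho$ and $J_\rho$ for the corresponding objects.

**The increments take both signs.** We claim that there are $z,\tau\in(0,1]$ and a neighborhood of $\rho^*$ on which

$$J_\rho(\zeta_\rho\ge z)\ge\tau,\qquad J_\rho(\zeta_\rho\le-z)\ge\tau.\tag{18}$$

Otherwise (18) fails with $z=\tau=1/i$ along a sequence $\rho_i\to\rho^*$. Pass to a subsequence on which $P_{\rho_i}\to P$. By continuity, $P$ maximizes $E_0(\rho^*,\cdot)$.

Since $\Gamma(\rho^*)=0$, the function $\rho\mapsto E_0(\rho,P)-\rho R$ attains its maximum $E$ at $\rho^*$. By (17), $\zeta_{\rho^*,P}$ has mean zero under $J_{\rho^*,P}$. It is not identically zero on the support, by (16) and $E>0$.

So it is positive at one pair with $P(x)W(y|x)>0$ and negative at another. At these two pairs, $\zeta$ and $J$ are continuous in $(\rho,P)$. This contradicts the choice of the sequence and proves the claim.

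**The potential.** Let $I=[\rho_1,\rho_1+\delta]\subset(0,1)$ lie in this neighborhood. Let $\omega_1,\omega_2,\dots$ be independent, equal to $\pm z$ with probability $\tau/2$ each, and zero otherwise. Define

$$U_k(s)=\rho_1s+\delta\,\mathbb E(s+\omega_1+\dots+\omega_k)^+.$$

Each $U_k$ is convex, with slopes in $I$. We have $U_0(s)\le s^+$. By the central limit theorem, $U_n(0)\ge c\delta\sqrt n$, with $c>0$ independent of $I$.

Fix $s$, and let $\rho$ be the right derivative of $U_k$ at $s$. The function
$$B(v)=U_k(s+v)-U_k(s)-\rho v$$
is convex and nonnegative, with $B(0)=0$ and $B(\pm z)\le1$. By (18) and the inequality $1-e^{-v}\ge v/2$ on $[0,1]$,

$$\mathbb E_{J_\rho}e^{-B(\zeta_\rho)}\le1-\frac\tau2\big(B(z)+B(-z)\big)=1-\big(U_{k+1}(s)-U_k(s)\big)\le e^{U_k(s)-U_{k+1}(s)}.$$

Combining this with (16) gives

$$\mathbb E_{P_\rho\times W}\,e^{-U_k(s+\zeta_\rho)}\le e^{-E+\Gamma(\rho)}\,e^{-U_{k+1}(s)}.\tag{19}$$

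**The code.** Generate $M=\lceil e^{nR}\rceil$ strategies independently. Each carries a score at every node of the output tree, starting from $S_0=0$.

At node $y^{t-1}$, let $\rho$ be the right derivative of $U_{n-t}$ at $S_{t-1}$. Draw $x_t\sim P_\rho$, and give each child $y^t$ the score
$$S_t=S_{t-1}+\zeta_\rho(x_t,y_t).$$
A score of $-\infty$ stays at $-\infty$, and the later inputs on that branch are arbitrary. The decoder selects a message with the largest final score along the received word.

For any fixed $y^n$, the first part of (16) gives $\mathbb E\,e^{S_n}\le e^{-nR}$, where the expectation is over the random strategy.

Condition on the transmitted message's strategy and on the received word, and let $s$ be that message's final score. The other strategies are independent of these. By Markov's inequality and the union bound, the conditional error probability is at most
$$\min\{1,(M-1)e^{-nR-s}\}\le e^{-s^+}\le e^{-U_0(s)}.$$

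Along the transmitted path, $(x_t,y_t)$ has conditional law $P_\rho\times W$ given the earlier inputs and outputs. Applying (19) $n$ times bounds the ensemble average error probability by $\exp(-nE+n\max_I\Gamma-U_n(0))$. Some deterministic code does at least as well. Hence

$$r_n(R)\ge c\delta\sqrt n-n\max_I\Gamma.$$

Choose $I$ with endpoint $\rho^*$, on the side where $\Gamma(\rho)\le K|\rho-\rho^*|^p$. Give it length $\delta=\varepsilon n^{-1/(2p-2)}$. For large $n$,
$$r_n(R)\ge(c\varepsilon-K\varepsilon^p)\,n^{\frac{p-2}{2p-2}}.$$
A small fixed $\varepsilon>0$ completes the proof. ∎

## 6. Proof of Theorem 3

We construct a channel and a rate for which $\Gamma$ has the unique zero $\rho^*=1/2$, of order exactly $2m$. Put $\alpha^*=2/3$ and
$$F_*(\alpha)=\exp\frac\alpha{1-\alpha},\qquad0\le\alpha<1.$$

Call a smooth function $F$ on $[0,1]$ *tangent* if $F_*-F$ is positive on $[0,1)\setminus\{\alpha^*\}$ and vanishes to order exactly $2m$ at $\alpha^*$.

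**Step 1: a tangent sum of exponentials.** Let $\nu$ be the law of a sum of Poisson(1) many independent unit exponential variables. Then $F_*(\alpha)=\int e^{\alpha\theta}\,d\nu(\theta)$.

The measure $d\nu^*=e^{\alpha^*\theta}d\nu$ has support $[0,\infty)$ and finite moments. Its $r$-point Gauss quadrature has distinct positive nodes $\theta_i$ and positive weights $w_i^*$, and is exact for polynomials of degree less than $2r$ [14, Ch. III]. Put
$$F^{[r]}(\alpha)=\sum_{i=1}^rw_i^*e^{(\alpha-\alpha^*)\theta_i}.$$
Then $F_*(\alpha)-F^{[r]}(\alpha)$ is the quadrature error for $\varphi(\theta)=e^{(\alpha-\alpha^*)\theta}$.

The difference between $\varphi$ and its Hermite interpolant at the nodes is $\varphi^{(2r)}(\xi)\prod_i(\theta-\theta_i)^2/(2r)!$ for some $\xi=\xi(\theta)$. So the quadrature error is positive for $\alpha\ne\alpha^*$.

The $j$th derivative of this error at $\alpha^*$ is the quadrature error for $\theta^j$. It is zero for $j<2r$. For $j=2r$ it equals $\int\prod_i(\theta-\theta_i)^2d\nu^*>0$.

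It follows that $F=\frac12(F^{[2m]}+F^{[m]})$ is tangent. After relabeling,
$$F(\alpha)=\sum_{i=1}^{3m}w_ie^{\alpha\theta_i},$$
where all $w_i,\theta_i>0$ and $\theta_1,\dots,\theta_{2m}$ are distinct.

**Step 2: replacing the exponentials by channels.** For $0<2\theta<N$, let $B_{N,\theta}$ be the $N$-fold product of the binary symmetric channel with crossover probability $(1-v)/2$, where $v^2=2\theta/N$. Uniform inputs are optimal, by symmetry and the convexity of $e^{-E_0(\rho,P)}$ in $P$. So the order-$\alpha$ Rényi capacity of $B_{N,\theta}$ is

$$c_N(\theta,\alpha)=\frac N{\alpha-1}\log\frac{(1+v)^\alpha+(1-v)^\alpha}2.$$

The logarithm is analytic in $(\alpha,v^2)$ near $[0,1]\times\{0\}$. It vanishes at $\alpha=1$, and it equals $\alpha(\alpha-1)v^2/2+O(v^4)$. Hence $c_N(\theta,\alpha)\to\alpha\theta$ with all derivatives, uniformly for $\alpha\in[0,1]$ and bounded $\theta$.

For $\vartheta=(\vartheta_1,\dots,\vartheta_{2m})$, set $\vartheta_i=\theta_i$ for $i>2m$ and define

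$$F_N(\alpha;\vartheta)=\sum_{i=1}^{3m}\frac{\lceil Nw_i\rceil}N\,e^{c_N(\vartheta_i,\alpha)},\qquad\Psi_N(\vartheta)=\big(\partial_\alpha^jF_N(\alpha^*;\vartheta)\big)_{j=0}^{2m-1}.$$

Near $\theta=(\theta_1,\dots,\theta_{2m})$, the maps $\Psi_N$ converge in $C^1$ to a map $\Psi$. The Jacobian of $\Psi$ at $\theta$ has entries
$$w_ie^{\alpha^*\theta_i}\big(\alpha^*\theta_i^j+j\theta_i^{j-1}\big).$$
The polynomial in parentheses has degree exactly $j$. So the determinant is a nonzero multiple of a Vandermonde determinant with distinct nodes.

For large $N$, the map $\vartheta\mapsto\vartheta-\Psi'(\theta)^{-1}(\Psi_N(\vartheta)-\Psi(\theta))$ is therefore a contraction of any fixed, sufficiently small closed ball about $\theta$ into itself. Its fixed points satisfy $\Psi_N(\vartheta^{(N)})=\Psi(\theta)$ and $\vartheta^{(N)}\to\theta$.

Write $F_N=F_N(\cdot\,;\vartheta^{(N)})$. Then $F_N\to F$ in $C^{2m}[0,1]$, and all derivatives of $F_*-F_N$ of order below $2m$ vanish at $\alpha^*$.

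On a small fixed neighborhood of $\alpha^*$, the $2m$th derivative of $F_*-F$ is bounded below by a positive constant. Outside that neighborhood, $F_*-F$ itself is bounded below by a positive constant, since $F_*\to\infty$ as $\alpha\to1$. Both properties pass to $F_N$ for large $N$. By Taylor's theorem, $F_N$ is then tangent. Fix such an $N$.

**Step 3: the channel.** Let $W$ be the sum channel, with disjoint input alphabets and disjoint output alphabets, made of $\lceil Nw_i\rceil$ copies of $B_{N,\vartheta_i^{(N)}}$ for each $i\le3m$.

The quantity $e^{C_\alpha}$ is additive over the summands of a sum channel. Indeed, give summand $j$ total input probability $p_j$, and optimize within each summand. Then $e^{-E_0(\rho,P)}=\sum_jp_j^{1+\rho}e^{-\rho C_{\alpha,j}}$. The minimum of this expression over $(p_j)$ is $(\sum_je^{C_{\alpha,j}})^{-\rho}$.

Thus $e^{C_\alpha}=NF_N(\alpha)$. Take $R=\log N$. Since $F_N(0)<1$ and $F_N(\alpha^*)=e^2$, we have $C_0<R<C$. Using $\log F_*(\alpha)=1/\rho$,

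$$E_0(\rho)-\rho R=\rho\log F_N(\alpha)=1-\rho\log\frac{F_*(\alpha)}{F_N(\alpha)}.$$

Hence $E_{sp}(R)=1$, and $\Gamma$ has the unique zero $\rho^*=1/2$, of order exactly $2m$. Since this unique maximizer is less than $1$, the rate $R$ is above the critical rate. Theorems 1(b) and 2, with $p=2m$, give $r_n(R)=\Theta(n^{(m-1)/(2m-1)})$. ∎

## 7. What remains open

We have not determined the best degree of the polynomial in Theorem 1(c). At the finitely many rates where $\Gamma$ has more than one zero, which are the corners of $E_{sp}$, our only converse bound is the $O(\sqrt n)$ of Theorem 1(a).
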